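\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\crit}{cr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Critical levels of loop homology and their dependence on coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a Riemannian $n$-sphere. We answer two questions of Hingston and
Rademacher about the critical levels of homology classes of its free loop space.
For $n\ge4$ we show that a multiple of the generator in dimension $n-1$ can have
an arbitrarily smaller level than the generator itself, even in positive
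curvature. For $n\ge5$ we show that the global mean frequency can depend on the
coefficient field. We then prove that the largest possible ratio between the
frequencies of one metric over two fields grows linearly in $n$. The lower bounds
for critical levels come from umkehr maps for constraints that are sensitive to
the coefficients.
\end{abstract}

\tableofcontents

\section*{Introduction}

The minimax principle assigns to each homology class of a free loop space the
length of a closed geodesic. Gromov \cite{Gr} proved that on a closed simply
connected manifold these lengths grow linearly with the dimension of the class.
Goresky and Hingston \cite{GH} related them to the string topology operations of
Chas and Sullivan \cite{ChS}, and this led Hingston and Rademacher \cite{HR} to
an exact asymptotic law for spheres.

To state it, let $M=S^n$, $n\ge3$, carry a Riemannian metric. Let $\Lambda$ be
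its free loop space and $\Lambda^{<a}$ the subspace of loops of length less than
$a$. The critical level of a class $\xi$ with coefficients in $R$ is
$$
\crit(\xi)=\inf\{a:\ \xi\text{ is in the image of }
H_*(\Lambda^{<a};R)\to H_*(\Lambda;R)\}.
$$
The resonance theorem of \cite{HR} says that for each field $F$ there are
constants $\alpha_F>0$ and $\beta$ such that
\begin{equation}\label{res}
|\dim\xi-\alpha_F\crit(\xi)|\le\beta
\quad\text{for all nonzero homogeneous }\xi\in H_*(\Lambda;F).
\end{equation}
The number $\alpha_F$ is the \emph{global mean frequency} of the metric. Two
questions arising from this work are recorded in the problem list of Burns and
Matveev \cite{BM}.
\begin{enumerate}
\item Can an integral class satisfy $0<\crit(m\xi)<\crit(\xi)$ for some integer
$m$? Can this happen for the generator $X$ of $H_{n-1}(\Lambda;\Z)$?
\item Can $\alpha_F$ depend on $F$?
\end{enumerate}
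Chambers and Liokumovich \cite{CL} gave a partial answer to the first question
on the two-sphere, in the direction of equality. Upper bounds for critical levels
under curvature hypotheses are given in \cite{Ra}, and resonance on other rank
one symmetric spaces is studied in \cite{COS}. We know of no earlier example of
either phenomenon.

In this paper we show that the answer to both questions is yes, and we determine
the size of the effect. Our starting point is the description of string topology
by Cohen and Schwarz \cite{CS}. They realize an umkehr map by intersecting
unstable manifolds with a constraint of finite codimension, whose Thom class is
pulled back by an evaluation map, and they attach ``hairs'' to loops to make
approximate incidences exact. Intersecting a cycle with a constraint does not
raise its level. So a nonzero umkehr image forces every representative of a class
to contain a loop satisfying the constraint. We apply this to constraints which
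are effective for some coefficients and not for others.

In section 1 we set up these umkehr maps. In section 2 we construct, for every
$n\ge4$, positively curved metrics on $S^n$ for which $\crit(X)/\crit(16X)$ is
arbitrarily large (Theorem \ref{multiple}). In section 3 we show that for every
$n\ge5$ and every prime $p$ there are metrics with
$\alpha_{\F_p}>\alpha_{\mathbb Q}$, and that for $n\ge6$ there are metrics with
the opposite inequality (Theorem \ref{fields}). In section 4 we prove a
curvature-free comparison between any two fields (Theorem \ref{compare}).
Together these give, for $n\ge6$,
\begin{equation}\label{range}
2\left\lfloor\frac{n-2}{4}\right\rfloor\ \le\
\sup\frac{\alpha_F}{\alpha_{F'}}\ \le\ 20n,
\end{equation}
where the supremum is over all metrics on $S^n$ and all pairs of fields. We do
not decide the first question for $n=3$, or the second for $n=3,4$.

\section{Umkehr maps and critical levels}

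Paths are of class $H^1$ unless we say otherwise. We write $|\gamma|$ for length
and compose paths from left to right. A compact family of paths can be
reparametrized to have nearly constant speed, so length and the square root of
energy define the same critical levels. Let $i:\Omega\hookrightarrow\Lambda$ be
the space of loops based at a point $o$. Critical levels in $\Omega$ are denoted
$\crit_\Omega$.

Let $N$ be a closed oriented $k$-manifold and $e:S^1\times\Lambda N\to N$ the
evaluation. The \emph{degree} of $z\in H_{k-1}(\Lambda N)$ is defined by
$e_*([S^1]\times z)=(\deg z)[N]$. The Pontrjagin ring of $\Omega$ is $\Z[x]$,
where $x$ has dimension $n-1$ and degree one. In the Wang sequence
$$
H_j(\Omega)\xrightarrow{i_*}H_j(\Lambda)\xrightarrow{i_!}H_{j-n}(\Omega)
\xrightarrow{\p}H_{j-1}(\Omega)
$$
one has $\p x^k=0$ for even $k$ (see \cite{Zi}). Hence $X=i_*x$ generates
$H_{n-1}(\Lambda;\Z)\cong\Z$. Moreover, for even $k$ and over any field,
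$i_*x^{k+1}\ne0$ and $x^k=i_!\theta_k$ for some class $\theta_k$.

Some of our constraints are only cycles mod $p$, so we use the singular form of
the umkehr map. Let $f:Z\to N$ be continuous, let $K\subset N$ be closed with an
open neighborhood $W$, and let $c\in H^d(N,N\setminus K)$. If $Z'\subset Z$
misses $f^{-1}K$, then excision and the cap product give
\begin{equation}\label{cap}
f^*c\,\cap\ :\ H_j(Z,Z')\longrightarrow H_{j-d}(f^{-1}W).
\end{equation}
This is natural for subspaces of $Z$, and in particular for sublevel sets. When
$c$ is the Thom class of a submanifold, it is the umkehr map that is described
Morse theoretically in \cite[\S3]{CS}.

Concatenation shows that $\crit_\Omega(x^k;F)$ is subadditive in $k$. Put
$$
\lambda_F=\lim_{k\to\infty}\frac{\crit_\Omega(x^k;F)}{k}
=\inf_k\frac{\crit_\Omega(x^k;F)}{k}.
$$
This depends neither on $o$ nor on the choice of $F$ within its characteristic.

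\begin{proposition}\label{based}
$\alpha_F=(n-1)/\lambda_F$.
\end{proposition}

\begin{proof}
The map $i_!$ is obtained by applying (\ref{cap}) to $\gamma\mapsto\gamma(0)$ and
$K=\{o\}$, with $W$ a ball of radius $\delta$, and then joining $\gamma(0)$ to
$o$ by a geodesic hair. This adds at most $2\delta$ to lengths. So for even $k$
$$
\crit_\Omega(x^k)\le\crit(\theta_k),\qquad
\crit(i_*x^{k+1})\le\crit_\Omega(x^{k+1}).
$$
Divide by $k$ and apply (\ref{res}) to $\theta_k$ and $i_*x^{k+1}$.
\end{proof}

We next require a loop to visit several sets in a prescribed order. The resulting
classes are a version with supports of Chen's iterated integrals \cite{Chen}, and
Proposition \ref{massey} is a form of the Hopf invariant calculus of Sinha and
Walter \cite{SW}.

\begin{definition}
A \emph{word} over $F$ is a sequence $w=(c_1,\dots,c_r)$ of classes
$c_j\in H^{d_j}(M,M\setminus K_j;F)$ with $2\le d_j\le n$. The \emph{supports}
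$K_j$ are compact, miss $o$, and satisfy $K_j\cap K_{j+1}=\emptyset$. The
\emph{weight} of $w$ is $|w|=\sum(d_j-1)$.
\end{definition}

Choose open neighborhoods $W_j$ of the $K_j$ with the same disjointness
properties. Let $\Delta^r=\{0\le t_1\le\dots\le t_r\le1\}$ and
$$
Y_w=\{(t,\gamma)\in\Delta^r\times\Omega:\ \gamma(t_j)\in W_j\text{ for all }j\}.
$$
This set misses $\p\Delta^r\times\Omega$. Applying (\ref{cap}) to the evaluation
$\Delta^r\times\Omega\to M^r$, the class $c_1\times\dots\times c_r$ and the cycle
$[\Delta^r]\times\xi$, we obtain
$$
w_!:H_j(\Omega)\longrightarrow H_{j-|w|}(Y_w).
$$
If $\dim\xi=|w|$, let $\langle w,\xi\rangle\in F$ be the augmentation of
$w_!\xi$. If this is nonzero, then every cycle representing $\xi$ contains a loop
that visits $W_1,\dots,W_r$ in this order.

A concatenation of $k$ loops is at $o$ at each junction, and $o$ lies in no
$W_j$. So the preimage of $Y_w$ in $\Delta^r\times\Omega^k$ is the disjoint union
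of the products $Y_{w_1}\times\dots\times Y_{w_k}$, taken over the ways of
cutting $w$ into consecutive, possibly empty, subwords. This gives
\begin{equation}\label{product}
w_!(\xi_1\cdots\xi_k)=\sum_{w=w_1\cdots w_k}
\pm\,(w_1)_!\xi_1\times\dots\times(w_k)_!\xi_k .
\end{equation}

For a word of weight $n-1$ we define a number $m(w)\in F$ by recursion. If $r=1$,
put $m(w)=\langle c_1,[M]\rangle$. If $r\ge2$, then $2\le d_1\le n-1$. Since $M$
is a sphere, $c_1=\delta u$ for a unique $u\in H^{d_1-1}(M\setminus K_1)$. By
excision $uc_2\in H^*(M,M\setminus K_2)$, and we put
$$
m(c_1,\dots,c_r)=m(uc_2,c_3,\dots,c_r).
$$
Enlarging the supports, with consecutive ones kept disjoint, does not change
$m(w)$.

\begin{proposition}\label{massey}
If $|w|=n-1$, then $\langle w,x\rangle=\pm m(w)$.
\end{proposition}

\begin{proof}
For $r=1$ this says that $x$ has degree one. Let $r\ge2$, put
$w'=(c_2,\dots,c_r)$, and let $\eta=w'_!x\in H_{d_1-1}(Y_{w'})$. Parametrize the
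first time by $t_1=\tau t_2$. Then
$\langle w,x\rangle=\pm\langle f^*c_1,[0,1]\times\eta\rangle$, where
$f(\tau,t,\gamma)=\gamma(\tau t_2)$. The map $f$ is constant at $\tau=0$, and at
$\tau=1$ it is an evaluation $e_2$ with values in $W_2\subset M\setminus K_1$.
Since $c_1=\delta u$ and $u$ has positive dimension,
$$
\langle w,x\rangle=\pm\langle e_2^*u,\eta\rangle
=\pm\langle(uc_2,c_3,\dots,c_r),x\rangle .
$$
The result follows by induction.
\end{proof}

\begin{corollary}\label{lower}
Let $h:M\to\R$ be smooth, equal to $0$ near a compact set $A$ and to $1$ near a
compact set $B$. Let $w$ be a word over $F$ with weight $n-1$ and an even number
$r$ of letters, supported alternately in $A$ and $B$, and suppose $m(w)\ne0$.
Then $\lambda_F\ge r$ for every metric $g\ge dh^2$.
\end{corollary}

\begin{proof}
Since $r$ is even, the repetition $w^k$ is a word. Apply (\ref{product}) to $w^k$
and $x^k$. A term vanishes unless every subword has weight at most $n-1$, which
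forces every subword to be $w$. Thus $\langle w^k,x^k\rangle=\pm m(w)^k\ne0$. So
each representative of $x^k$ contains a loop making $kr$ alternating visits to
$\{h=0\}$ and $\{h=1\}$. This loop has length at least $kr-1$.
\end{proof}

We shall also need the following case of the coproduct inequality of Goresky and
Hingston \cite{GH}. We include its proof.

\begin{proposition}\label{coproduct}
$\crit_\Omega(x;F)\le2\lambda_F$.
\end{proposition}

\begin{proof}
Let $a<\crit_\Omega(x;F)$. Then there is a class
$\omega\in H^{n-1}(\Omega,\Omega^{<a};F)$ with $\langle\omega,x\rangle=1$. Let
$w$ consist of the orientation classes at $k-1$ distinct points, whose
neighborhoods $W_j$ are disjoint balls within a small distance $\delta$ of $o$.
Cut a loop at the times $t_j$ and join the new endpoints to $o$ by hairs. This
defines a map $Y_w\to\Omega^k$, which increases total length by at most
$2k\delta$.

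Apply (\ref{product}) to $x^{2k-1}$. Each letter has weight $n-1$, so it uses up
one factor $x$ and contributes $\pm1$. The image of $w_!x^{2k-1}$ is therefore
$$
\sum_{a_1+\dots+a_k=k}\pm\,x^{a_1}\times\dots\times x^{a_k}\ \in\ H_*(\Omega^k).
$$
The class $\omega^{\times k}$ takes the value $\pm1$ on this sum, and it vanishes
on the set of $k$-tuples of total length less than $ka$. Hence
$\crit_\Omega(x^{2k-1})\ge ka-2k\delta$. Letting $k\to\infty$ and $\delta\to0$
gives $\lambda_F\ge a/2$.
\end{proof}

\section{Multiples of a class with lower critical level}

Every nonzero multiple of $X$ has positive level, because sufficiently short
loops retract to the constant loops and $H_{n-1}(M)=0$. The following theorem
therefore answers the first question.

\begin{theorem}\label{multiple}
For every $n\ge4$ there are metrics $g_t$, $t\ge0$, of positive sectional
curvature on $S^n$ and a constant $c>0$ such that
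$$
\crit_{g_t}(kX)\ge c\quad\text{for all $t$ and all $k$ not divisible by $8$},
\qquad \lim_{t\to\infty}\crit_{g_t}(16X)=0 .
$$
\end{theorem}

\begin{proof}
Let $V\cong\R^5$ be the space of traceless symmetric $3\times3$ matrices, with
$G=SO(3)$ acting by conjugation. Regard $S^n$ as the unit sphere of
$V\oplus\R^{n-4}$, and let $g_t$ be the Cheeger deformation of the round metric
along $G$. We recall its properties \cite{Che}. Each $g_t$ is $G$-invariant and
positively curved. The orthogonal complements of the orbits, and the metric on
them, do not depend on $t$. On vectors tangent to orbits, $g_t$ decreases to zero
as $t\to\infty$.

The orbit space of $S^4\subset V$ is an interval. The two singular orbits are
copies of $\R P^2$, and the other orbits are Cartan's hypersurface
$\Sigma=S^3/Q$, where $Q$ is the quaternion group of order $8$.

\begin{lemma}\label{eight}
Every class in $H_2(\Lambda\Sigma;\Z)$ has degree divisible by $8$. There is a
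class of degree $16$ that vanishes in $H_2(\Lambda\R P^2;\Z)$ under the
projections to both singular orbits.
\end{lemma}

\begin{proof}
The classifying map sends $[\Sigma]$ to a generator of $H_3(BQ;\Z)=\Z/8$. The
components of $\Lambda BQ$ are the classifying spaces of the centralizers in $Q$.
These centralizers are $Q$ and $\Z/4$, and both have $H_2=0$. The first statement
follows by naturality of evaluation.

Let $z_0$ be the image of a generator of $H_2(\Omega S^3)$ under the covering
$S^3\to\Sigma$. It has degree $\pm8$. Each composite $S^3\to\Sigma\to\R P^2$
lifts to $S^2$, so the image of $z_0$ comes from $H_2(\Omega S^2)=\Z v^2$, where
$\dim v=1$. Rotation by half a turn shows that concatenation becomes graded
commutative in the free loop space. Hence $2v^2$ vanishes in $H_2(\Lambda S^2)$,
and $\pm2z_0$ is the required class.
\end{proof}

We first prove the upper bound. Move a cycle representing the class in the lemma
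across the interval of orbits. At the two ends, fill it in by chains of loops in
the singular orbits. The result is a $3$-cycle $\zeta$ in $\Lambda S^4$, each of
whose loops lies in a single orbit. Computing over a point of a principal orbit
shows that $\deg\zeta=\pm16$. If $n>4$, push $\zeta\times D^{n-4}$ forward by
$(S,y)\mapsto(\sqrt{1-|y|^2}\,S,y)$, and fill in its boundary, which consists of
constant loops, with constant loops. In all cases we obtain a representative of
$\pm16X$ by a compact family of loops lying in orbits. Their $g_t$-lengths
decrease to zero, uniformly by Dini's theorem.

For the lower bound, consider the $G$-invariant map
$$
H:S^n\to\R^{n-3},\qquad H(S,y)=(\det S,y).
$$
It has a Lipschitz constant $\kappa$ that is independent of $t$. Zero is a
regular value, and $H^{-1}(0)$ is the orbit of
$\operatorname{diag}(1,0,-1)/\sqrt2$, a copy of $\Sigma$. Choose $\rho>0$ so that
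$T=\{|H|<2\rho\}$ is the product of $\Sigma$ with a ball, and put
$c=\rho/\kappa$. Let $U$ be the Thom class of $0\in\R^{n-3}$, and let $\mu$
generate $H^3(T;\Z)$. Then $\mu\cup H^*U$ is an orientation class of $S^n$
supported on $\Sigma$.

Suppose that $z\in H_{n-1}(\Lambda^{<c};\Z)$ represents $kX$. The space
$\Lambda^{<c}$ is the union of the open sets
$$
V_1=\{|H(\gamma(0))|<\rho\},\qquad V_2=\{|H(\gamma(0))|>\rho/2\}.
$$
On $\Lambda^{<c}$ we have $|H(\gamma(s))-H(\gamma(0))|<\rho/2$. So loops in $V_1$
lie in $T$, and on $V_2$ the linear homotopy between $H(\gamma(s))$ and
$H(\gamma(0))$ avoids zero. The two maps therefore pull $U$ back to the same
class on $S^1\times(V_1,V_1\cap V_2)$. Let
$$
z'\in H_2(\Lambda T)\cong H_2(\Lambda\Sigma)
$$
be the umkehr image (\ref{cap}) of $z$ for the constraint $H(\gamma(0))=0$. Then
$$
k=\pm\langle e^*(\mu\cup H^*U),[S^1]\times z\rangle
=\pm\langle e^*\mu,[S^1]\times z'\rangle=\pm\deg z'.
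$$
By Lemma \ref{eight}, $8$ divides $k$. This completes the proof of the theorem.
\end{proof}

\section{The mean frequency and the characteristic}

We now turn to the second question. Fix a finite nonempty set $\mathcal S$ of
primes, and let $P$ be their product.

\begin{theorem}\label{fields}
Let $\delta>0$.
\begin{enumerate}
\item[(a)] For $n\ge5$ there is a metric on $S^n$ such that
$\alpha_F\ge(2-\delta)\,\alpha_{F'}$ whenever $\chr F\in\mathcal S$ and
$\chr F'\notin\mathcal S$.
\item[(b)] For $n\ge6$ there is a metric on $S^n$ such that
$\alpha_{F'}\ge\big(2\lfloor\frac{n-2}4\rfloor-\delta\big)\,\alpha_F$ for all
such $F$ and $F'$.
\end{enumerate}
\end{theorem}

In both cases the metric is
$$
g_\epsilon=dh^2+\epsilon^2g_0,
$$
where $g_0$ is round, $h:S^n\to[0,1]$ is a smooth function, and $\epsilon$ is
small. Write $\Var(\gamma)$ for the total variation of $h\circ\gamma$. On a fixed
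compact family of paths, the $g_\epsilon$-length is at most $\Var+C\epsilon$ for
some constant $C$. This will give upper bounds for $\lambda$ in some
characteristics, while Corollary \ref{lower} gives lower bounds in the others.

\subsection{Links with linking number divisible by $p$}

\begin{proof}[Proof of Theorem \ref{fields}(a)]
Write $S^n=(\R^{n-1}\times\R)\cup\{\infty\}$ and take $o=\infty$. Let
$\hat A\subset\R^{n-1}$ be a round $2$-sphere. Let $\hat B\subset\R^{n-1}$ be a
closed connected oriented $(n-3)$-manifold meeting $\hat A$ transversely in $P$
positive and $P$ negative points. For example, take $P$ small spheres that each
meet $\hat A$ twice, and join them by tubes. Choose a smooth function
$f:\R^{n-1}\to[-1,1]$ that is equal to the sign of the intersection near each of
these points. Put $A=\hat A\times\{0\}$, and let $B$ be the graph of $f$ over
$\hat B$. The linking number of $A$ and $B$ is $\pm P$.

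Choose closed tubular neighborhoods $T_A,T_B\subset\R^{n-1}$ of $\hat A,\hat B$
whose intersection consists of $2P$ small boxes $D^2\times D^{n-3}$, on which
$f=\pm1$. The tubes
$$
N_A=\{(y,s):y\in T_A,\ |s|\le\tfrac13\},\qquad
N_B=\{(y,s):y\in T_B,\ |s-f(y)|\le\tfrac13\}
$$
are disjoint. Let $\rho_A,\rho_B$ be cutoff functions with values in $[0,1]$,
supported in the interiors of $T_A,T_B$ and equal to $1$ near $\hat A,\hat B$.
Let $\chi$ be a bump function supported in $(-\frac13,\frac13)$, equal to $1$
near $0$ and monotone on either side. Define
$$
h(y,s)=\tfrac12-\tfrac12\rho_A(y)\chi(s)+\tfrac12\rho_B(y)\chi(s-f(y)).
$$
Then $h=0$ near $A$ and $h=1$ near $B$. A vertical passage through either tube
has $\Var\le1$, and it has $\Var=0$ if it lies over $\p T_A$ or $\p T_B$
respectively. Let $E$ be the complement of slightly smaller closed tubes that
contain the support of $h-\frac12$. Since $A$ and $B$ have codimension at least
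three, $E$ is simply connected.

Let $w$ consist of the Thom classes of $A$ and $B$. Then $m(w)$ is the linking
number, up to sign. By Corollary \ref{lower}, $\lambda_{F'}\ge2$ if
$\chr F'\notin\mathcal S$.

Now use coefficients $\F_p$ with $p\in\mathcal S$, and let
$\Omega_1=\{\gamma\in\Omega:\Var(\gamma)\le1\}$. The vertical lines, closed up at
$\infty$, form a map $\R^{n-1}\cup\{\infty\}\to\Omega$ representing $\pm x$.
Outside the interiors of the boxes it takes values in $\Omega_1$. So the image of
$\pm x$ in $H_{n-1}(\Omega,\Omega_1)$ is the sum of the relative classes of the
$2P$ boxes.

Consider the $P$ boxes over which a line meets $N_A$ first. Let $Y$ be the space
of tuples $(y,y',\gamma_0,\gamma_1,\gamma_2)$ of the following kind. The points
$y\in T_A$ and $y'\in T_B$ determine upward vertical passages $\pi_y$ through
$N_A$ and $\pi_{y'}$ through $N_B$, and the $\gamma_j$ are paths in $E$ such that
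$\gamma_0\pi_y\gamma_1\pi_{y'}\gamma_2$ is a loop at $o$. The projection
$Y\to T_A\times T_B$ is a fibration, and its fibers are connected because $E$ is
simply connected. Let $\p Y$ be the preimage of $\p(T_A\times T_B)$.
Concatenation maps $(Y,\p Y)$ to $(\Omega,\Omega_1)$.

The submanifold $\hat A\times\hat B$ of $T_A\times T_B$ is connected, cooriented
and of codimension $n-1$. So its umkehr map is an isomorphism
$$
H_{n-1}(Y,\p Y;\F_p)\xrightarrow{\ \cong\ }H_0(Y;\F_p)=\F_p .
$$
Up to reparametrization, which preserves $\Var$, each of our $P$ boxes factors
through $(Y,\p Y)$, with $y=y'$. Its image in $\F_p$ is its intersection sign.
These $P$ signs are equal, so the sum of the boxes is zero. The same argument
applies to the other $P$ boxes, with the order of the tubes reversed.

Hence $x$ comes from $H_{n-1}(\Omega_1;\F_p)$, and
$\lambda_{\F_p}\le1+C\epsilon$. As $\mathcal S$ is finite, one constant $C$ serves
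for all $p\in\mathcal S$. The assertion follows from Proposition \ref{based}.
\end{proof}

\subsection{Spinning and long words}

For part (b) we need long words that exist only mod $p$. We obtain them by
combining Artin's spinning construction with a handle attachment.

\begin{definition}
A decomposition $S^n=A\cup(\Sigma\times[0,1])\cup B$ into smooth compact
manifolds, with $\p A=\Sigma\times0$ and $\p B=\Sigma\times1$, is
\emph{admissible} if $A$, $B$ and $\Sigma$ are simply connected and $A$ and $B$
are $\Z[1/P]$-acyclic. It has \emph{length} $r$ if for each $p\in\mathcal S$ there
is a word $w$ over $\F_p$ with $r$ letters, weight $n-1$, supports $A,B,A,\dots$,
and $m(w)\neq0$.
\end{definition}

\begin{lemma}\label{spin}
Let $n\ge4$. If $S^n$ has an admissible decomposition of length $r$, then
$S^{n+2}$ has one of length $r+1$.
\end{lemma}

\begin{proof}
Let $U$ be a closed ball in the interior of $B$, and let $D$ be the closure of
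its complement in $M=S^n$. Let $B_0$ be $B$ with a slightly larger open ball
removed. The map $H^d(M,M\setminus B_0)\to H^d(M,M\setminus B)$ is onto for
$d>0$, so we may assume that the letters of $w=(c_1,\dots,c_r)$ are supported in
$A$ and $B_0$. Write
$$
M'=S^{n+2}=(D\times S^2)\cup(\p D\times D^3),\qquad A_1=A\times S^2 .
$$
Let $s$ generate $H^2(S^2)$. The complement of the sphere $\p D\times0$ retracts
to $D\times S^2$, so $s$ defines a class on it. Put
$c_0=\delta s\in H^3(M',M'\setminus(\p D\times0))$ and
$$
w'=(c_0,\,c_1\times1,\dots,c_r\times1).
$$
The first step of the recursion for $m(w')$ produces the word
$(\pm c_1\times s,c_2\times1,\dots)$. Suppose $c_1=\delta u$. As $u$ has positive
dimension, it lifts to $H^*(M\setminus K_1,U)$. Then $u\times s$ extends by zero
over $\p D\times D^3$, and its coboundary is $\pm c_1\times s$. So the next word
is $(\pm uc_2\times s,c_3\times1,\dots)$. Continuing in this way we find that
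$m(w')=\pm m(w)\ne0$.

The set $A_1$ has the $\Z[1/P]$-homology of $S^2$, which we now kill. Thicken an
arc from $\p A$ to $\p D$ to an embedding $\tau:D^3\times[0,1]\to D$ that meets
$A$ exactly in $\tau(D^3\times0)\subset\p A$ and meets $\p D$ exactly in
$\tau(D^3\times1)$. Let $\varphi:S^2\to S^2$ be smooth of degree $P$, and extend
it to a smooth map $\Phi:D^3\to D^3$ preserving interiors. After a corner is
rounded,
$$
\{(\tau(v,t),\varphi(v)):v\in S^2,\ t\in[0,1]\}\ \cup\
\{(\tau(v,1),\Phi(v)):v\in D^3\}
$$
is an embedded $3$-disc meeting $A_1$ only along its boundary. This boundary
represents $P[S^2]$. Let $A'$ be the union of $A_1$ with a $3$-handle around the
disc, and let $B'$ be the complement of an open collar neighborhood of $A'$.

The manifold $A'$ is simply connected and $\Z[1/P]$-acyclic. Its boundary is
obtained from $\Sigma\times S^2$ by surgery on a $2$-sphere of codimension at
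least three, so it is simply connected. By van Kampen's theorem and Alexander
duality, $B'$ is simply connected and $\Z[1/P]$-acyclic. So the new decomposition
is admissible.

The letters of $w'$ are supported alternately in $M'\setminus A_1$ and in
$A_1\subset A'$. Those of the first kind define classes in $H^*(M',A_1;\F_p)$.
Since $p$ divides $P$, the restriction $H^*(A';\F_p)\to H^*(A_1;\F_p)$ is onto.
These letters therefore lift to
$H^*(M',A';\F_p)=H^*(M',M'\setminus B';\F_p)$. A letter and its lift agree once
their supports are enlarged to the complement of a thin open collar neighborhood
of $A_1$. So lifting does not change $m(w')$. We have obtained a word with
supports $B',A',B',\dots$, and it remains to exchange the names of the two sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}(b)]
Put $j=\lfloor(n-2)/4\rfloor\ge1$ and $n_0=n-4j+2$, so that $n_0\ge4$. The
decomposition of $S^{n_0}$ in which $A$ and $B$ are balls is admissible. It has
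length one, the word being an orientation class. Applying Lemma \ref{spin} a
total of $2j-1$ times gives an admissible decomposition of $S^n$ of length $2j$.
Let $h$ be $0$ near $A$, equal to $1$ near $B$, and a monotone function of the
second coordinate on $\Sigma\times[0,1]$. By Corollary \ref{lower},
$\lambda_F\ge2j$ if $\chr F\in\mathcal S$.

By the Mayer--Vietoris sequence, $\Sigma$ is a $\Z[1/P]$-homology sphere. We use
Serre's Hurewicz theorem \cite{Se} modulo the class of finite groups whose order
divides a power of $P$. It provides a map $f:S^{n-1}\to\Sigma$ whose degree
divides a power of $P$, and it shows that $\pi_{n-1}(A)$ and $\pi_{n-1}(B)$ lie
in this class. Replacing $f$ by a multiple, we may assume that it is null
homotopic in both $A$ and $B$.

Extend $f\times\mathrm{id}:S^{n-1}\times[0,1]\to\Sigma\times[0,1]$ by piecewise
smooth null homotopies at the two ends. We obtain an $(n-1)$-sphere of paths from
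a point $a\in A$ to a point $b\in B$, each with $\Var=1$. It represents
$\pm\deg f$ times the generator of $H_{n-1}$ of the space of paths from $a$ to
$b$. Its product with the reversed family represents $\pm(\deg f)^2x^2$ and has
$\Var=2$. If $\chr F'\notin\mathcal S$, then $\deg f$ is invertible in $F'$, and
so $\lambda_{F'}\le1+C\epsilon$. Now apply Proposition \ref{based}.
\end{proof}

\section{Comparing two fields via a sweepout}

We now show that the examples of Theorem \ref{fields}(b) have the largest
possible order of growth in $n$.

\begin{theorem}\label{compare}
For every Riemannian metric on $S^n$, $n\ge3$, and any two fields $F,F'$,
$$
\alpha_F\le20n\,\alpha_{F'} .
$$
\end{theorem}

Nabutovsky and Rotman \cite{NR} showed how to shorten families of loops, given a
bound on the lengths needed to contract short loops. The new point is that a
single sweepout by based loops, over any field, supplies such a bound.

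\begin{proposition}\label{depth}
Suppose that $\crit_\Omega(x;F)<L$ at the base point $o$, and let $q\ne o$. Then
$\operatorname{diam}M<L$, and every loop at $q$ of length less than $2L$
contracts through loops at $q$ of length less than $4L$.
\end{proposition}

\begin{proof}
Represent $x$ by a class on a finite polyhedron $Z$ mapping to $\Omega^{<L}$. Let
$N=Z\times[0,1]$. For $u=(z,s)\in N$, let $\beta_u$ be the part of the loop $z$
up to time $s$, and let $e(u)$ be its endpoint. The map
$e:(N,Z\times\{0,1\})\to(M,o)$ sends the product class to $[M]$. In particular it
is onto, so every point is at distance less than $L/2$ from $o$.

Let $\gamma$ be a continuous loop at $q$ in $M\setminus\{o\}$. A \emph{lift} of
$\gamma$ consists of a continuous map $\tau:[0,1]\to[0,1]$ fixing $0$ and $1$,
together with a continuous family $\sigma_s$ of paths from $o$ to
$\gamma(\tau(s))$ of length less than $L$. Its \emph{defect} is the loop
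$\sigma_0^{-1}\sigma_1$ at $q$.

We claim that lifts exist. Choose $\delta>0$ smaller than the injectivity radius,
the distance from $\gamma$ to $o$, and $L-\max_u|\beta_u|$. Consider the open set
$$
Y=\{(u,t)\in N\times[0,1]:\ d(e(u),\gamma(t))<\delta\}.
$$
For each $t$, the components of $Y$ divide the compact set $e^{-1}(\gamma(t))$
into finitely many open and closed parts. Each part has a local degree in $F$,
and these degrees add up to $1$. The same division is defined over the closed
ball of radius $\delta/2$ about $\gamma(t)$, and there it does not change under
small changes of $t$. So the local degree belonging to a given component is
locally constant in $t$. Some component therefore has nonzero degree for all $t$.
It contains a path $(u(s),\tau(s))$ from $t=0$ to $t=1$. Let $\sigma_s$ be
$\beta_{u(s)}$ followed by the short geodesic to $\gamma(\tau(s))$. This proves
the claim.

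Next let $(\tau,\sigma)$ and $(\tau',\sigma')$ be two lifts of $\gamma$. For any
$\eta>0$ there is a path $(s,s')$ from $(0,0)$ to $(1,1)$ in the square along
which $|\tau(s)-\tau'(s')|<\eta$. This is the mountain climbing lemma \cite{Ho},
applied to piecewise linear approximations of $\tau$ and $\tau'$ without constant
pieces. For small $\eta$, join the endpoints of $\sigma'_{s'}$ and $\sigma_s$ by
a short geodesic. We obtain a homotopy from $\sigma_0'\sigma_0^{-1}$ to
$\sigma_1'\sigma_1^{-1}$ through loops at $o$ of length less than $2L$. Hence,
through loops at $q$ of length less than $4L$,
$$
\sigma_0^{-1}\sigma_1\ \simeq\ \sigma_0'^{-1}(\sigma_0'\sigma_0^{-1})\sigma_1
\ \simeq\ \sigma_0'^{-1}(\sigma_1'\sigma_1^{-1})\sigma_1
\ \simeq\ \sigma_0'^{-1}\sigma_1' .
$$
So $\gamma$ determines a component of the space of loops at $q$ of length less
than $4L$, namely the one containing its defects.

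Adding short hairs turns a lift of $\gamma$ into a lift of any uniformly close
loop, with the same defect up to reparametrization. Thus this component depends
only on the homotopy class of $\gamma$ in $M\setminus\{o\}$, which is simply
connected. The constant loop has a defect of the form $\sigma_0^{-1}\sigma_0$. We
conclude that every defect contracts through loops of length less than $4L$.

Finally let $\gamma$ be a loop at $q$ with $|\gamma|<2L$. After a small
deformation it misses $o$. It is homotopic to $\sigma_0^{-1}\sigma_0\gamma$, and
the loops $\sigma_0^{-1}\sigma_s\,\gamma|_{[\tau(s),1]}$ join this to its defect.
All of these loops have length less than $4L$.
\end{proof}

The next step is the argument of Nabutovsky and Rotman, in the form we need.

\begin{proposition}\label{integral}
Under the hypothesis of Proposition \ref{depth}, the integral class $x$ has a
representative by loops at $q$ of length less than $10nL$.
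\end{proposition}

\begin{proof}
Two paths $\beta,\beta'$ from $q$ with the same endpoint and of length less than
$L$ are homotopic through paths of length less than $5L$. Indeed
$\beta\simeq\beta\beta'^{-1}\beta'$, and Proposition \ref{depth} applies to
$\beta\beta'^{-1}$.

It follows that for every loop $\gamma$ at $q$ there is a continuous family
$\sigma(t)$ of paths from $q$ to $\gamma(t)$, of length less than $5L$, with
$\sigma(0)$ constant. To construct it, divide $\gamma$ into arcs shorter than
$L-\operatorname{diam}M$. On the arc beginning at $t_i$, use a minimal geodesic
to $\gamma(t_i)$ followed by $\gamma|_{[t_i,t]}$. At each $t_i$ the two choices
are joined by a homotopy as above. The length bound is strict, so this homotopy
can be spread over a short interval of $t$ by appending a short piece of $\gamma$.

Let $y\mapsto\gamma_y$, $y\in S^{n-1}$, represent $x$. Adding short hairs extends
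the family $\sigma$ from one $y$ to all nearby $y$. So $S^{n-1}$ has a finite
open cover $U_1,\dots,U_J$ of multiplicity at most $n$, with families
$\sigma_j(y,t)$ as above depending continuously on $y\in U_j$. Choose a
subordinate partition of unity $\phi_j$, and functions $\psi_j$ with values in
$[0,1]$, supported in $U_j$ and equal to $1$ on the support of $\phi_j$. Put
$s_j=\phi_1+\dots+\phi_j$ and $s_0=0$.

Where $\psi_j(y)=1$, define
$$
\beta_j(y)=\sigma_j(y,s_{j-1}(y))^{-1}\,\sigma_j(y,s_j(y)).
$$
Elsewhere $s_{j-1}=s_j$, and this formula describes a path that runs out and back
along itself. There we let $\beta_j(y)$ run out only the fraction $\psi_j(y)$ of
the way, so that it is constant outside $U_j$. The loops
$\beta_1(y)\cdots\beta_J(y)$ depend continuously on $y$. At most $n$ of their
factors are nonconstant, so they have length less than $10nL$.

The paths $\sigma_j(y,vt)\,\gamma_y|_{[vt,t]}$, $0\le v\le1$, deform
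$\sigma_j(y,t)$ to $\gamma_y|_{[0,t]}$. Substitute this deformation into the
definition of $\beta_j$, and then retract the backtracking. This deforms
$\beta_j(y)$ to $\gamma_y|_{[s_{j-1},s_j]}$, continuously in $y$ and with fixed
endpoints. Hence the new family also represents $x$.
\end{proof}

We now complete the proof of Theorem \ref{compare}. By Propositions
\ref{integral} and \ref{coproduct},
$$
\lambda_{F'}\ \le\ 10n\,\crit_\Omega(x;F)\ \le\ 20n\,\lambda_F ,
$$
and Proposition \ref{based} turns this into $\alpha_F\le20n\,\alpha_{F'}$.
\qed

\medskip
Theorems \ref{fields} and \ref{compare} together give (\ref{range}). Notice that
Proposition \ref{integral} has no analogue for free loops. By Theorem
\ref{multiple}, the integral level of $X$ is not bounded by any multiple of its
rational level that is independent of the metric.

\end{document}
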